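\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\bal}{\mathcal{V}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\begin{document}

\title{Few Rectangles Encode Many Variables: \\ {\Large Tight Lower Bounds for Exact Placement}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fastest known exact algorithms for placing $n$ rectangles with minimum wirelength solve $n!\,2^{\bigO(n)}$ linear programs. We ask whether any other method can avoid the factorial.

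We show that $n$ rectangles suffice to decide satisfiability on $N=(1-o(1))\log_2 n!$ variables, both for CNF formulas of polynomial size and unbounded width and for arbitrary Boolean circuits with $o(N^2/\log^2N)$ gates. Hence the running time $(n!)^{1+o(1)}$ is optimal unless exhaustive search can be beaten exponentially for both problems. For linear programming formulations we prove the matching bound without any hypothesis.

We also show that, without nets, packings of $\bigO(n)$ rectangles simulate $n\log n$ steps of any nondeterministic Turing machine. This is a barrier to single-exponential algorithms for rectangle packing.
\end{abstract}

\section{Introduction}

In the \emph{wirelength problem} of chip design, $n$ rectangles have to be placed in a box, without overlap, so that the nets joining their pins are as short as possible. Once a spatial relation (west, south, east, north) is prescribed for each pair of rectangles, a linear program remains. Silvanus and Vygen \cite{SV} showed that a fixed list of $\bigO(n!\cdot 11.091^n)$ such prescriptions, called \emph{representations}, covers all placements. An instance $I$ can therefore be solved in time $n!\,2^{\bigO(n)}|I|^{\bigO(1)}$.

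No such list is shorter than $n!$, but this limits only one method. The traveling salesman problem also has factorially many solutions, and dynamic programming solves it in single-exponential time. In this paper we prove three results about the placement problem itself.

First, any algorithm for the wirelength problem with running time $(n!)^{\alpha}|I|^{\bigO(1)}$ yields algorithms with running time $2^{\alpha N+o(N)}$ for the following problems on $N$ Boolean variables (Theorem~\ref{thm:main}):
\begin{enumerate}[(a)]
\item SAT and Max-SAT with $2^{o(N/\log N)}$ clauses of arbitrary width;
\item satisfiability of arbitrary circuits with $o(N^2/\log^2N)$ gates.
\end{enumerate}
So the exponent of $n!$ in the known bound is optimal if at least one of these problems needs time $2^{(1-o(1))N}$. For (a), unweighted nets and a box with sides of length $\bigO(n)$ suffice. For (b), weighted nets with two pins suffice.

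Second, for every $\varepsilon>0$ there are netlists of polynomial size for which every linear program that is valid for all net weights has at least $(n!)^{1-\varepsilon}$ inequalities (Theorem~\ref{thm:lp}). This is unconditional, and it matches the formulation that one obtains from \cite{SV}.

Third, suppose that one can decide in time $2^{\bigO(n)}|I|^{\bigO(1)}$ whether $n$ rectangles fit into a box. Then $t$ steps of any nondeterministic multitape Turing machine can be simulated deterministically in time $2^{\bigO(t/\log t)}$ (Theorem~\ref{thm:packing}). For this problem we do not claim a matching upper bound.

The difficulty in the first result is the budget. A reduction may spend only $1+o(1)$ rectangles per $\log_2 N$ variables, so it cannot afford a gadget for each variable, clause or gate. We store the assignment in the vertical order of long bars. A negligible number of further rectangles slide horizontally, and the nets pull each of them to a position that encodes the values of many gates at once.

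\subsection{Related work}

Sequence pairs \cite{Jerrum,Murata} give $(n!)^2$ representations. Bounds of the form $n!\,2^{\bigO(n)}$ follow from counting floorplans \cite{ShenChu} and were improved in \cite{SV}; see also \cite{Silvanus}. The lower bounds in \cite{SV,Silvanus} apply to algorithms that enumerate a complete set of representations. Practical exact algorithms use branch-and-bound \cite{Onodera,Funke}. Wirelength minimization and packing are NP-hard, but we are not aware of earlier evidence against single-exponential algorithms for either.

Lower bounds of the form $2^{\Omega(n\log n)}$ were derived from the Exponential Time Hypothesis (ETH) for several other problems \cite{LMS}, including permutation constraint satisfaction \cite{KimGoncalves}, channel assignment \cite{Socala}, and subgraph isomorphism and quadratic assignment \cite{Cygan}. These are the closest predecessors of Theorem~\ref{thm:main}. They leave the constant in the exponent open.

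Two recent preprints refute ETH, and hence its strong version for clauses of bounded width \cite{OpenAI,Anthropic}. They give time $2^{\bigO(N/\sqrt{\log N})}$ for sparse constraint systems; see \cite[Theorem~2.2]{KKN}. We use neither hypothesis. To our knowledge, no algorithm with running time $2^{(1-\varepsilon)N}$ is known for (a), even with polynomially many clauses, or for (b). Hypotheses on circuits and on Max-SAT as a basis for tight bounds are studied in \cite{AHVW,Lampis}. Strassle and Subercaseaux \cite{StrassleSubercaseaux} transfer the new savings to nondeterministic Turing machines. As far as we know, the saving of a full factor $\log t$ in the exponent, as in our third result, remains open.

We borrow several ideas. Geometrically decreasing weights are used to evaluate circuits in the P-completeness proof for maximum flow \cite{GSS}. Wide clauses are removed by Schuler's branching \cite{Schuler}. Section~\ref{sec:lp} follows the method of \cite{Yannakakis,Fiorini} and adapts an induction of Kaibel and Weltge \cite{KaibelWeltge} to large alphabets. Section~\ref{sec:packing} uses Bene\v{s} routing \cite{Benes}, the division of a computation into blocks \cite{HPV}, and a uniqueness argument in the spirit of discrete tomography \cite{FLRS}.

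\subsection{Definitions}

We write $[n]=\{1,\ldots,n\}$, and $\ind{\cdot}$ for the indicator of a condition. Logarithms are binary. Circuits have gates of fan-in at most two.

An instance of the \emph{packing problem} consists of a box $[0,W]\times[0,H]$ and $n$ rectangles, all with positive integer side lengths. A \emph{feasible placement} translates the rectangles into the box so that their interiors are disjoint. The problem asks whether one exists. A placement is \emph{integral} if all corners are integer points.

A \emph{netlist} has in addition a multiset $E$ of \emph{nets}. A net is a finite set of \emph{pins}. A pin is either a fixed integer point of the box, or a point of one of the rectangles, given by an integer offset from its lower left corner. The \emph{width} and \emph{height} of a net are those of the bounding box of its pins, and its \emph{length} is their sum.

The \emph{wirelength problem} asks, for a netlist and nonnegative integer weights $\omega=(\omega_e)_{e\in E}$, for the minimum $\OPT(\omega)$ of the weighted sum of the net lengths over all feasible placements. We call the weighted sum of the net widths the \emph{horizontal cost}. Numbers are written in binary, and $|I|$ is the encoding length of an instance $I$.

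\section{Preliminaries on placements}

\subsection{Integral placements and horizontal cost}

\begin{lemma}\label{lem:integral}
For every feasible placement there is an integral feasible placement of no larger horizontal cost.
\end{lemma}

\begin{proof}
Choose $\theta\in[0,1)$ uniformly and replace each coordinate $x$ by $\lfloor x+\theta\rfloor$. This map is monotone, fixes the integers and commutes with integer shifts. So it preserves feasibility, and leftmost and rightmost pins remain so. The expectation of $\lfloor x+\theta\rfloor$ is $x$. Hence the expected width of every net is its old width.
\end{proof}

Heights of nets can be neutralized in two ways.

\begin{observation}\label{obs:height}
\begin{enumerate}[(i)]
\item If a net has a fixed pin $(x,y)$, adding the fixed pins $(x,0)$ and $(x,H)$ preserves its width and makes its height equal to $H$.
\item Stretch an instance horizontally by the factor $\Lambda=1+H\sum_e\omega_e$. If the stretched instance has optimum $Z$, then the original one has minimum horizontal cost $\lfloor Z/\Lambda\rfloor$.
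\end{enumerate}
\end{observation}

Part (ii) holds because the minimum horizontal cost is an integer and the heights contribute less than $\Lambda$. Until the end of Section~\ref{sec:wire}, placements are integral and feasible.

\subsection{Frames}

\begin{definition}
Let $q\ge2$, $h\ge1$, $\sigma_0\ge1$ and $T\ge0$ be integers. Put $p=qh$ and $L=q\sigma_0$, and let $\rho_1,\ldots,\rho_T\in[L]$. The \emph{frame} with these parameters has a box of width $10L$ and height $p+T$, and the following rectangles:
\begin{itemize}
\item $p$ \emph{bars} of width $7L$ and height $1$;
\item for $s=0,\ldots,q-1$, a \emph{step} of width $2L+\sigma_0s$ and height $h$;
\item for $j\in[T]$, a \emph{slider} of width $10L-\rho_j$ and height $1$.
\end{itemize}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=0.42]
\draw[thick] (0,0) rectangle (10,8);
\foreach \x/\y in {2/0,2.33/2,2.67/4}{
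 \draw[fill=gray!55] (0,\y) rectangle (\x,{\y+2}) node[pos=.5]{\small step};
 \draw[fill=gray!15] (\x,\y) rectangle ({\x+7},{\y+1}) node[pos=.5]{\scriptsize bar};
 \draw[fill=gray!15] (\x,{\y+1}) rectangle ({\x+7},{\y+2}) node[pos=.5]{\scriptsize bar};
}
\draw[fill=gray!32] (0.2,6) rectangle (9.87,7) node[pos=.5]{\scriptsize slider};
\draw[fill=gray!32] (0.05,7) rectangle (9.92,8) node[pos=.5]{\scriptsize slider};
\end{tikzpicture}
\caption{An aligned placement of a frame with $q=3$, $h=2$ and $T=2$.}
\label{fig:frame}
\end{figure}

Denote the $x$-coordinate of the left side of bar $i$ by $2L+\xi_i$, that of slider $j$ by $\eta_j$, and that of step $s$ by $\zeta_s$. Note that $0\le\eta_j\le\rho_j$. Define
\[
\Pi_0:=3Lp\sum_{s=0}^{q-1}\zeta_s+\sum_{i=1}^p(2L+\xi_i)-h\sum_{s=0}^{q-1}(2L+\sigma_0s).
\]
Up to its constant term, $\Pi_0$ is the horizontal cost of two-pin nets that join the lower left corners of the steps and bars to the fixed pin $(0,0)$. A placement is \emph{aligned} if $\Pi_0=0$; see Figure~\ref{fig:frame}.

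Let $\bal$ be the set of \emph{balanced} vectors $v\in\{0,\ldots,q-1\}^p$, those in which every value occurs exactly $h$ times.

\begin{lemma}\label{lem:frame}
A placement that is not aligned has $\Pi_0\ge1$. In an aligned placement, $\xi=\sigma_0v$ for some $v\in\bal$. Every $v\in\bal$ occurs in an aligned placement together with every choice of integers $\eta_j\in[0,\rho_j]$.
\end{lemma}

\begin{proof}
Bars and sliders are wider than half the box, so each of the $p+T$ unit rows contains exactly one of them. A step does not fit beside a slider.

If some $\zeta_s$ is positive, then $\Pi_0\ge1$, because all steps are narrower than $3L$. Otherwise the steps occupy $qh=p$ different rows, so each bar lies to the right of exactly one step in its row. Then $\Pi_0$ is the sum of the gaps between the bars and their steps. This gives the first two statements. For the third, stack the steps, put bar $i$ beside step $v_i$, and put the sliders on top.
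\end{proof}

\begin{observation}\label{obs:pins}
For every integer $c$ with $|c|\le L$, there is a fixed pin with $x$-coordinate $4L+c$, a pin on bar $i$ with $x$-coordinate $4L+\xi_i+c$, and a pin on slider $j$ with $x$-coordinate $4L+\eta_j+c$.
\end{observation}

We omit the common summand $4L$ when describing such pins.

\subsection{Balanced vectors}

The next lemma shows that balance costs almost no information.

\begin{lemma}\label{lem:code}
For all large $N$ one can compute, in time polynomial in $N$, parameters $q=2^\ell$ and $h$ with
\[
p+q=(1+o(1))\frac{N}{\log N},
\]
and a surjective map $D:\bal\to\{0,1\}^N$ such that each bit of $D(v)$ is the exclusive or of two prescribed binary digits of entries of $v$.
\end{lemma}

\begin{proof}
Let $g=\lceil\log N\rceil$, and let $q=2^\ell$ be the largest power of two not exceeding $N/g^6$. Put
\[
G=\lceil N/(g\ell)\rceil,\qquad \mu=G(g+1)/q,\qquad h=\lceil(1+1/g)\mu\rceil .
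\]
Then $\ell=(1-o(1))\log N$ and $\mu\ge g^5$, and $p+q$ has the stated size.

Reserve $G$ disjoint groups of $g+1$ entries of $v$. One entry of each group is its \emph{key}. Take the bitwise exclusive or of each of the other $g$ entries with the key. This gives $Gg\ell\ge N$ bits, and $D(v)$ consists of the first $N$.

Now prescribe all $Gg\ell$ bits, and choose the keys independently and uniformly. This determines the reserved entries, and each is uniformly distributed. The number of reserved entries with a given value is a sum of $G$ independent variables in $[0,g+1]$, with total mean $\mu$. By Chernoff's inequality, it exceeds $h$ with probability at most
\[
\exp\Bigl(-\frac{\mu}{3g^2(g+1)}\Bigr)\le\exp(-g^2/6)<1/q .
\]
So for some keys no value occurs more than $h$ times. The remaining entries can then be chosen to make $v$ balanced.
\end{proof}

From now on $q$, $h$, $p$ and $D$ are as in Lemma~\ref{lem:code}. Note that $n=(1+o(1))N/\log N$ implies $\log n!=(1+o(1))N$.

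\section{Lower bound for wirelength}\label{sec:wire}

\subsection{Local functions}

A function $f:\{0,1\}^N\to\mathbb{Z}$ is \emph{$k$-local} if it is given as a sum $\sum_if_i$ of integer functions of at most $k$ variables each, specified by tables. Put $\|f\|=1+\sum_i\max|f_i|$.

\begin{theorem}\label{thm:local}
For all large $N$ and $1\le k\le N$, one can construct in time $N^{\bigO(k)}$ a netlist with $n=(1+o(1))N/\log N$ rectangles, $W\le10n$ and $H\le n$, which has placements $P_b$, $b\in\{0,1\}^N$, with the following property. For every $k$-local $f$ one can compute weights $\omega_e\le N^{\bigO(k)}\|f\|$ and an integer $\kappa$ such that
\begin{enumerate}[(i)]
\item $P_b$ has wirelength $\kappa+f(b)$ for all $b$, and
\item $\OPT(\omega)=\kappa+\min f$.
\end{enumerate}
This takes time polynomial in $N^k$ and the length of the description of $f$.
\end{theorem}

\begin{proof}
Take the frame with $\sigma_0=1$ and $T=0$. Let $P_b$ be an aligned placement with $D(v)=b$. Each summand of $f(D(v))$ depends on at most $r=\min\{2k,p\}$ entries of $v$.

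For every injection $\iota:[r]\to[p]$, every $a\in\{0,\ldots,q-1\}^r$ and $t\in\{0,1\}$, create a net with the pins $\xi_{\iota(j)}-a_j$ for $j\in[r]$ and the fixed pins $-q$ and $t$. Let $E'$ be the family of these $N^{\bigO(k)}$ nets. In an aligned placement the width of this net is
\[
q+\max\bigl\{t,\ v_{\iota(1)}-a_1,\ \ldots,\ v_{\iota(r)}-a_r\bigr\}.
\]
The width for $t=1$ minus the width for $t=0$ is $\ind{v_{\iota(j)}\le a_j\text{ for all }j}$. By inclusion and exclusion, every integer function $\psi$ of $v_{\iota(1)},\ldots,v_{\iota(r)}$ is an integer combination of these indicators, with coefficients at most $2^r\max|\psi|$ in absolute value. So we can compute integers $\lambda_e$ with $|\lambda_e|\le\lambda:=2^r\|f\|$ such that, in all aligned placements,
\[
f(D(v))=\sum_{e\in E'}\lambda_e\operatorname{width}(e).
\]

Some $\lambda_e$ may be negative. However, $E'$ is invariant under permutations of the bars, and these act transitively on $\bal$. Hence $\sum_{e\in E'}\operatorname{width}(e)$ has the same value in all aligned placements, and we can compute it from any one of them. With the weights $\lambda_e+\lambda\ge0$, the horizontal cost of $E'$ in aligned placements is $f(D(v))$ plus a known constant.

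In any placement, this cost lies between $0$ and $2\lambda W|E'|$. Add the nets of $\Pi_0$, with their weights multiplied by $2\lambda W|E'|+1$. By Lemmas~\ref{lem:integral} and~\ref{lem:frame}, the minimum horizontal cost is now attained by an aligned placement. Every net has a fixed pin, so Observation~\ref{obs:height}(i) completes the proof.
\end{proof}

\subsection{Programs on words}

To handle circuits, we first turn them into short programs that operate on many bits at a time.

\begin{definition}
A \emph{program} with range $M$ is a sequence of \emph{words} $u_1,\ldots,u_T:\bal\to\{0,\ldots,M\}$, each defined by an \emph{instruction} of one of two kinds:
\begin{itemize}
\item \emph{linear}: $u_j$ is an affine function of $v_1,\ldots,v_p,u_1,\ldots,u_{j-1}$ with integer coefficients;
\item \emph{table}: $u_j=\phi(u_i)$ for some $i<j$ and some function $\phi$, given by a table.
\end{itemize}
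It is \emph{paired} if $T$ is even and, for all $t$, we have $u_{2t}=M-u_{2t-1}$ and the instruction for $u_{2t}$ does not use $u_{2t-1}$. We then write $\bar\imath$ for the partner of the index $i$.
\end{definition}

\begin{lemma}\label{lem:program}
Let $\Gamma$ be a circuit with $N$ inputs and at most $S$ gates, and let $w$ be an integer with $\log N\le w\le N\le S$. In time $2^{\bigO(w)}S^{\bigO(1)}$ one can construct a paired program with $T=\bigO((S/w)\log S)$ words, one of which equals $\Gamma(D(v))$. Its range $M=2^{\bigO(w)}$ is a power of two, and all coefficients are at most $M$ in absolute value.
\end{lemma}

\begin{proof}
Round $w$ up to a multiple of $\ell$, and put $M=4^w$. Any $w$-bit function of two $w$-bit words $u,u'$ costs two instructions: form $u+2^wu'$ and apply a table.

Add $\bigO(N)$ gates that compute $D$, so that the inputs of the circuit become the $\ell p=\bigO(N)$ binary digits of $v_1,\ldots,v_p$. Number the nodes in topological order, starting with these digits, entry by entry. A set of nodes is \emph{stored} if its values, listed in this order and cut into pieces of $w$ bits, are words of the program. The set of inputs can be stored by $\bigO(N/w)$ linear instructions.

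\smallskip\noindent
{\bf Claim:} Let $A$ and $B$ be stored, possibly empty, with all of $A$ preceding all of $B$. Then any subset of $A\cup B$ can be stored by $\bigO(1+(|A|+|B|)/w)$ further instructions.

\smallskip
List the words of $A$ and then those of $B$. Each new word takes its bits from a run of consecutive words of this list, and successive runs share at most one word. We assemble a new word by applying one function of two words for each member of its run. This proves the Claim.

For an interval $J$ of gates, let $\In(J)$ be the set of nodes before $J$ that feed a gate of $J$. Then $|\In(J)|\le2|J|$. We describe how to store $J$ when $\In(J)$ is stored. If $|J|\le w$, one function of two words suffices. Otherwise split $J$ into a first half $J_1$ and a second half $J_2$. We have
\[
\In(J_1)\subseteq\In(J),\qquad \In(J_2)\subseteq\In(J)\cup J_1,\qquad J=J_1\cup J_2 .
\]
So two recursive calls and three applications of the Claim suffice. Each level of the recursion costs $\bigO(S/w)$ instructions, and there are $\bigO(\log S)$ levels.

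Apply this to the interval of all gates, whose set $\In$ is stored by the Claim. A last table extracts the output bit. To make the program paired, insert after each instruction a copy in which the right-hand side is subtracted from $M$.
\end{proof}

\subsection{Sliders that compute}

Fix a program as in Lemma~\ref{lem:program}. Put $\sigma_j=M^{T-j}$ for $j=0,\ldots,T$, and take the frame with $\rho_j=M\sigma_j$. The \emph{reading} of slider $j$ is
\[
z_j:=\eta_j/\sigma_j\in[0,M].
\]
It need not be an integer. The scales are chosen so that slider $t$ can move by at most one unit of any earlier scale:
\begin{equation}\label{eq:scales}
0\le\eta_t\le\sigma_i\qquad(0\le i<t\le T).
\end{equation}
A placement is \emph{$j$-correct} if it is aligned and $z_i=u_i(v)$ for all $i\in[j]$. Thus $0$-correct means aligned.

A \emph{net function} is a rational constant plus a nonnegative rational combination of widths of two-pin nets. It is defined on all placements. Examples are $\Pi_0$ and, by Observation~\ref{obs:pins}, the functions $z_j$, $\,-z_j=|z_j-M|-M$, and
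\[
Q_j:=\sum_{a=1}^{M-1}|z_j-a|+Mz_j-\binom M2 .
\]
The function $Q_j$ equals $z_j^2$ at integers and is affine between consecutive integers.

We would like to charge $(z_j-u_j(v))^2$ for a wrong reading. Net functions are convex, and this penalty in general is not. The missing convexity will be borrowed from the penalties of earlier sliders, and ultimately from the fact that $\sum_iv_i^2$ is constant on $\bal$.

For $j\in[T]$, let $\cone_j$ be the set of functions on the $(j-1)$-correct placements that agree there with
\[
\Phi-C\,(Q_1+\dots+Q_{j-1})
\]
for some net function $\Phi$ and some rational $C\ge0$. The set $\cone_j$ is closed under nonnegative rational combinations. It contains all net functions, and it contains $-Q_i$ for $i<j$.

\begin{lemma}\label{lem:cone}
For every rational-valued function $\psi$, the set $\cone_j$ contains
\begin{enumerate}[(i)]
\item $\psi(v_i)$ for all $i\in[p]$, and $\psi(u_i)$ for all $i<j$;
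\item $\pm v_iv_l$ for all $i,l\in[p]$;
\item $\pm v_iz_t$ for all $i\in[p]$ and $t\in[T]$;
\item $\psi(u_i)\,z_t$ whenever $i$ and $\bar\imath$ are smaller than both $j$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A convex function of $u$ on a finite interval of integers is a constant plus a nonnegative combination of the functions $|u-a|$ with $a$ in that interval. Here the interior points get half the second differences as coefficients, and the two endpoints supply linear terms of either sign. By Observation~\ref{obs:pins}, $\cone_j$ therefore contains all convex functions of $v_i$, of $v_i-v_l$, and of $u_i$ for $i<j$.

(i) For $i<j$ we have $-u_i^2=-Q_i\in\cone_j$. Also $-v_i^2\in\cone_j$, since it differs from $\sum_{l\ne i}v_l^2$ by a constant. Now write $\psi(u)=(\psi(u)+Cu^2)-Cu^2$ with $C=2\max|\psi|$, which makes the first summand convex.

(ii) We have $-2v_iv_l=(v_i-v_l)^2-v_i^2-v_l^2\in\cone_j$. For the other sign, substitute
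\begin{equation}\label{eq:sum}
v_l=h\tbinom q2-\sum_{l'\ne l}v_{l'} .
\end{equation}

For (iii) and (iv) we use that, for integers $u,a$ and $0\le\eta\le\sigma$,
\begin{equation}\label{eq:product}
-2\eta\,\ind{u>a}=|\sigma u-\sigma a-\eta|-\sigma|u-a|-\eta .
\end{equation}
Take $\eta=\eta_t$, and let $(u,\sigma)$ be either $(v_i,\sigma_0)$, or $(u_i,\sigma_i)$ with $i<\min\{j,t\}$. This is allowed by \eqref{eq:scales}. Let $0\le a<q$ in the first case and $0\le a<M$ in the second. Since $\sigma u$ equals $\xi_i$ or $\eta_i$, the first term on the right is the width of a two-pin net. The second term lies in $\cone_j$ by (i), and the third is a net function. Hence
\[
-z_t\,\ind{u>a}\in\cone_j .
\]

(iii) Summing over $a$ gives $-v_iz_t\in\cone_j$, and \eqref{eq:sum} gives the other sign.

(iv) For $0\le a<M$ we have $z_t\,\ind{u_i>a}=z_t-z_t\,\ind{u_{\bar\imath}>M-1-a}$. So $\cone_j$ contains $\pm z_t\,\ind{u_i>a}$ as well as $\pm z_t$. These indicators and the constant $1$ span all functions of $u_i$.
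\end{proof}

\begin{lemma}\label{lem:penalty}
For each $j\in[T]$ there are a net function $\Phi_j$ and a number $C_j\ge0$ such that
\[
\Pi_j:=Q_j+\Phi_j-C_j\,(Q_1+\dots+Q_{j-1})
\]
is zero on all $j$-correct placements, and at least $1/\sigma_0$ on all other $(j-1)$-correct placements.
\end{lemma}

\begin{proof}
We claim that $u_j^2-2u_jz_j\in\cone_j$, where $u_j=u_j(v)$ is the value the slider should show. As the program is paired, every word $u_i$ used by instruction $j$ satisfies $i,\bar\imath<j$.

If $u_j=\phi(u_i)$, the claim follows from parts (i) and (iv) of Lemma~\ref{lem:cone}. If the instruction is linear, expand. The terms $z_j$, $v_iz_j$ and $u_iz_j$ lie in $\cone_j$ with either sign. So do the terms that depend on one entry of $v$ or on one pair of words, by (i), and the terms $v_iv_l$, by (ii). The remaining terms are $v_iu_t$ with $t<j$, and $u_iu_t$ with $i,\bar\imath<t<j$. In both cases $u_t=z_t$, so (iii) and (iv) apply.

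Choose $\Phi_j$ and $C_j$ accordingly. On $(j-1)$-correct placements we get $\Pi_j=Q_j-2u_jz_j+u_j^2$. As a function of $z_j$, this interpolates $(z_j-u_j)^2$ linearly between the integers. So it vanishes at $z_j=u_j$ and is at least $|z_j-u_j|$ everywhere. Finally, $z_j-u_j$ is a multiple of $1/\sigma_j\ge1/\sigma_0$.
\end{proof}

\begin{theorem}\label{thm:circuit}
Let $\Gamma$, $N$, $S$ and $w$ be as in Lemma~\ref{lem:program}, with $N$ large. In time $2^{\bigO(w)}S^{\bigO(1)}$ one can construct an instance of the wirelength problem with two-pin nets and
\[
(1+o(1))\frac N{\log N}+\bigO\Bigl(\frac{S\log S}{w}\Bigr)
\]
rectangles, together with a number $Z$, such that $\Gamma$ is satisfiable if and only if the optimum is less than $Z$.
\end{theorem}

\begin{proof}
Let $u_{j^*}=\Gamma(D(v))$. Let $B$ bound $|\Pi_1|,\ldots,|\Pi_T|$ on all placements; such a bound follows from the coefficients, since no net is wider than $10L$. Choose an integer $K$ with $K>\sum_jC_j$ and $K>\sigma_0(TB+M)$, and put
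\[
\Psi:=\sum_{j=0}^TK^{T+1-j}\,\Pi_j-z_{j^*} .
\]
Substitute the definition of $\Pi_j$ for $j\ge1$. The resulting coefficient of $Q_i$ is
\[
K^{T+1-i}-\sum_{j>i}C_jK^{T+1-j}\ge0 .
\]
Thus $\Psi$ is a net function.

On a $T$-correct placement, all $\Pi_j$ vanish and $\Psi=-\Gamma(D(v))$. By Lemma~\ref{lem:frame}, such a placement exists for every $v\in\bal$. For any other placement, let $j\ge0$ be smallest such that it is not $j$-correct. By Lemmas~\ref{lem:frame} and~\ref{lem:penalty}, $\Pi_i=0$ for $i<j$, and $\Pi_j\ge1/\sigma_0$. Therefore
\[
\Psi\ge K^{T+1-j}/\sigma_0-K^{T-j}(TB+M)>0 .
\]
Since $D$ is surjective, the minimum of $\Psi$ is $-1$ if $\Gamma$ is satisfiable, and $0$ otherwise.

The construction uses $\bigO((p+T)^2(q+M))$ different nets. Each $\Phi_j$ and $C_j$ is obtained from the explicit identities in Lemma~\ref{lem:cone}, nested to constant depth. They divide only by $2$ and by the $\sigma_i$, which are powers of two. So all coefficients, including those of $\Psi$, are dyadic rationals whose length is polynomial in $N$, $T$ and $\log M$, and they can be computed within the stated time. Clear denominators, drop the constant term, and apply Lemma~\ref{lem:integral} and Observation~\ref{obs:height}(ii). The number of rectangles is $p+q+T$.
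\end{proof}

\subsection{The exponent of the factorial}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\alpha>0$.
\begin{enumerate}[(a)]
\item Suppose that the wirelength problem with unit weights, $W\le10n$ and $H\le n$ can be solved in time $(n!)^\alpha|I|^{\bigO(1)}$. Then Max-SAT with $N$ variables and $2^{o(N/\log N)}$ clauses of arbitrary width can be solved in time $2^{\alpha N+o(N)}$.
\item Suppose that the wirelength problem with two-pin nets can be solved in time $(n!)^\alpha|I|^{\bigO(1)}$. Then satisfiability of circuits with $N$ inputs and $o(N^2/\log^2N)$ gates can be decided in time $2^{\alpha N+o(N)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $m$ be the number of clauses. We may assume that no clause contains a variable twice. Put $k=\bigl\lceil\sqrt{N\log(m+1)/\log N}\,\bigr\rceil$. Then both $k\log N$ and $(N/k)\log(m+1)$ are $o(N)$.

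We branch as in \cite{Schuler}. While some clause has more than $k$ literals, select $k$ of them. In the first branch, shorten the clause to these literals. In the second, set them to false and simplify, keeping count of the satisfied clauses. Neither branch increases the value of an assignment, and every assignment keeps its value in at least one branch. So the optimum is the larger of the two optima.

A path from the root takes the first branch at most $m$ times and the second at most $N/k$ times. Hence the number of leaves is at most
\[
\binom{m+\lfloor N/k\rfloor}{\lfloor N/k\rfloor}\le(m+1)^{N/k}=2^{o(N)} .
\]
At each leaf, the number of violated clauses is $k$-local. Apply Theorem~\ref{thm:local}, and replace each net $e$ by $\omega_e$ copies of weight $1$. The instance has length $N^{\bigO(k)}m=2^{o(N)}$, and $\log n!=(1+o(1))N$.

(b) Let $S\ge N$ with $S=o(N^2/\log^2N)$ bound the number of gates. Apply Theorem~\ref{thm:circuit} with $w=\lceil\sqrt S\log N\rceil=o(N)$. This takes time $2^{o(N)}$. There are $\bigO(\sqrt S)=o(N/\log N)$ sliders, so again $\log n!=(1+o(1))N$.
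\end{proof}

In particular, a single-exponential algorithm for wirelength would solve both satisfiability problems in time $2^{o(N)}$.

\section{Lower bound for linear programs}\label{sec:lp}

A \emph{formulation of size $m$} for a netlist is a polyhedron $F$ of any dimension, given by equations and $m$ inequalities, together with an affine map $\pi:F\to\real^E$ such that
\[
\min_{y\in F}\ \omega^{\top}\pi(y)=\OPT(\omega)\qquad\text{for all }\omega\in\real^E_{\ge0}.
\]
Each representation defines a polytope whose variables are the coordinates of the rectangles and of boxes enclosing the nets. Applying Balas' description of the convex hull of a union \cite{Balas} to the list of \cite{SV} gives a formulation of size $n!\,2^{\bigO(n)}|I|^{\bigO(1)}$. We show that other variables and constraints cannot reduce the exponent of $n!$.

\subsection{Compatible sets}

Let $\beta\ge1$ be an integer and $A=\{0,1\}^\beta$. Color $A\times A$ randomly with two colors. The probability that some product of two sets of size $3\beta$ is monochromatic is at most $2^{1+6\beta^2-9\beta^2}<1$. Taking the larger color class of a coloring without such a product, we obtain $R\subseteq A\times A$ with $|R|\ge4^\beta/2$ and
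\begin{equation}\label{eq:biclique}
X\times Y\subseteq R\quad\Longrightarrow\quad|X||Y|\le3\beta(|X|+|Y|).
\end{equation}

For $a,b\in A^t$, let $d(a,b)$ be the number of indices $i$ with $(a_i,b_i)\notin R$. The pair $(a,b)$ is \emph{good} if $d(a,b)=0$. A set $Z$ of good pairs is \emph{compatible} if $d(a,b')\ne1$ for all $(a,b),(a',b')\in Z$.

\begin{lemma}\label{lem:compatible}
A compatible set has at most $(6\beta2^\beta)^t$ elements.
\end{lemma}

\begin{proof}
We use induction on $t$; the case $t=0$ is clear. The \emph{prefix} of a pair arises by deleting the last coordinate of both members. For $x\in A$, let $Z_x$ be the set of prefixes of the pairs in $Z$ with $a_t=x$. For two such pairs $(a,b),(a',b')$ we have $(a_t,b'_t)=(a'_t,b'_t)\in R$. So $Z_x$ is compatible. The same holds for the set $Z^y$ of prefixes of the pairs with $b_t=y$.

Fix a prefix $\tau$, and put $X=\{x:\tau\in Z_x\}$ and $Y=\{y:\tau\in Z^y\}$. Then $X\times Y\subseteq R$, since otherwise two pairs with prefix $\tau$ would give $d(a,b')=1$. By \eqref{eq:biclique}, at most $3\beta(|X|+|Y|)$ pairs of $Z$ have prefix $\tau$. Summing over $\tau$ gives
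\[
|Z|\le3\beta\Bigl(\sum_x|Z_x|+\sum_y|Z^y|\Bigr)\le6\beta2^\beta\,(6\beta2^\beta)^{t-1}.\qedhere
\]
\end{proof}

\subsection{Large formulations}

\begin{theorem}\label{thm:lp}
For every $\varepsilon>0$ there are netlists with arbitrarily large numbers $n$ of rectangles and encoding length polynomial in $n$, all of whose formulations have size at least $(n!)^{1-\varepsilon}$.
\end{theorem}

\begin{proof}
Fix $\beta$ with $\log(12\beta)<\varepsilon\beta/2$. Take the netlist of Theorem~\ref{thm:local} for $N=\beta t$ and $k=2\beta$, and a formulation $(F,\pi)$ of size $m$. For $a\in A^t$, the function $f_a(b)=(d(a,b)-1)^2$ is $k$-local. Let $\omega_a$ and $\kappa_a$ be its weights and constant.

The vector of net lengths of $P_b$ lies in the polyhedron $\pi(F)+\real^E_{\ge0}$. Otherwise a separating hyperplane would give nonnegative weights for which $P_b$ beats the optimum. Write this vector as $\pi(y_b)+s_b$ with $y_b\in F$ and $s_b\ge0$. By Theorem~\ref{thm:local},
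\[
f_a(b)=\bigl(\omega_a^{\top}\pi(y_b)-\OPT(\omega_a)\bigr)+\omega_a^{\top}s_b+\min f_a .
\]
By linear programming duality, the bracket is a nonnegative combination of the $m$ slacks of $y_b$, with coefficients that depend only on $a$. Hence $f_a(b)$ is a sum of $m+|E|+1$ products of a nonnegative function of $a$ and a nonnegative function of $b$.

The support of each product is a Cartesian product on which $d\ne1$. So the good pairs in it form a compatible set. Each of the $|R|^t$ good pairs has $f_a(b)=1$ and lies in some support. By Lemma~\ref{lem:compatible},
\[
m+|E|+1\ge\Bigl(\frac{2^\beta}{12\beta}\Bigr)^t\ge2^{(1-\varepsilon/2)N}.
\]
As $|E|$ is polynomial in $N$ and $N=(1+o(1))\log n!$, the theorem follows.
\end{proof}

\section{A barrier for packing}\label{sec:packing}

We now dispense with nets. Information will be carried by the low-order digits of the side lengths.

\subsection{Woven packings}

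Consider a $K\times K$ array of \emph{cells} $(r,c)$, with rows $r$ and columns $c$ numbered from $0$. Two integer arrays $a,b$ are \emph{neutral} if every row of $a$ and every column of $b$ has sum zero.

Let $a$ and $b$ be any integer arrays with total sum zero each. Choose an integer $V>\sum|a(r,c)|+\sum|b(r,c)|$, and put $U=3(K+1)V$. Define
\begin{align*}
X(r,c)&=cU-(-1)^{r+c}V\quad(0<c<K), & X(r,0)&=0, & X(r,K)&=KU,\\
Y(r,c)&=rU+(-1)^{r+c}V\quad(0<r<K), & Y(0,c)&=0, & Y(K,c)&=KU.
\end{align*}
The packing instance $I(a,b)$ has a square box of side $KU$ and, for each cell $(r,c)$, a rectangle of width $X(r,c+1)-X(r,c)+a(r,c)$ and height $Y(r+1,c)-Y(r,c)+b(r,c)$. The alternating terms leave a hole wherever four rectangles meet (Figure~\ref{fig:weave}). This allows widths and heights to be perturbed independently.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \a/\b/\c/\d in {0/0/1.12/0.88,1.12/0/1.88/1.12,1.88/0/3/0.88,0/0.88/0.88/2.12,0.88/1.12/2.12/1.88,2.12/0.88/3/2.12,0/2.12/1.12/3,1.12/1.88/1.88/3,1.88/2.12/3/3}
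 \draw[fill=gray!20] (\a,\b) rectangle (\c,\d);
\end{tikzpicture}
\caption{A woven packing for $K=3$. Every row and every column is tight.}
\label{fig:weave}
\end{figure}

\begin{lemma}\label{lem:weave}
If $a,b$ are neutral, then $I(a,b)$ is feasible. If $I(a,b)$ is feasible, then some permutation of the cells, applied to both arrays, makes $a,b$ neutral.
\end{lemma}

\begin{proof}
Let $a,b$ be neutral. Put $X'(r,c)=X(r,c)+\sum_{c'<c}a(r,c')$ and $Y'(r,c)=Y(r,c)+\sum_{r'<r}b(r',c)$. These differ from $X$ and $Y$ by less than $V$. Place the rectangle of $(r,c)$ at
\[
[X'(r,c),X'(r,c+1)]\times[Y'(r,c),Y'(r+1,c)].
\]
By neutrality it lies in the box. Rectangles of one row or one column do not overlap. Neither do rectangles whose rows or columns differ by at least two, since $U>4V$.

For diagonal neighbors, let $0<r,c<K$. If $r+c$ is even, then
\[
X'(r,c)<X'(r-1,c)\quad\text{and}\quad Y'(r,c-1)<Y'(r,c).
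\]
So $(r,c-1)$ is west of $(r-1,c)$, and $(r-1,c-1)$ is south of $(r,c)$. If $r+c$ is odd, both inequalities are reversed. Then $(r-1,c-1)$ is west of $(r,c)$, and $(r-1,c)$ is south of $(r,c-1)$.

Conversely, take any feasible placement. All sides are longer than $U-3V=KU/(K+1)$. So each rectangle has in its interior one of the $K^2$ points $\frac{KU}{K+1}(i,j)$ with $i,j\in[K]$. As there are $K^2$ rectangles, this is a bijection, and it arranges the rectangles in a new array.

The rectangles in a row of this array are crossed by one horizontal line, so their widths add up to at most $KU$. All widths together add up to $K^2U$, so equality holds in every row. The sum of the $a$-values in a row is therefore divisible by $V$, and by the choice of $V$ it is zero. The argument for columns is the same.
\end{proof}

\subsection{Grid networks}

A \emph{network} over an alphabet $\Sigma=\{1,\ldots,|\Sigma|\}$ is a loopless multigraph in which each vertex $x$ has an ordering of its edges and a \emph{relation} $R_x\subseteq\Sigma^{\deg x}$. It is \emph{solvable} if the edges can be labeled from $\Sigma$ so that each vertex sees a tuple of its relation.

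In a \emph{grid network} of order $K$, the graph is simple, its vertices are the cells of a $K\times K$ array, and each edge joins two cells of one row or one column. The \emph{level} of cell $(r,c)$ is $r+c$. Its \emph{class} consists of its level, its relation, and the ordered list of the displacement vectors to its neighbors. For a cell on the boundary of the array, the class also includes $(r,c)$. A \emph{type} is a class that occurs in the network, together with a tuple of its relation.

\begin{lemma}\label{lem:grid}
From a grid network of order $K$ with $\Theta$ types one can compute a list of at most $2^{K^2+\Theta}$ packing instances with $K^2$ rectangles, such that the network is solvable if and only if one of them is feasible. Each instance has length polynomial in $K$ and $\log|\Sigma|$. The running time is $2^{K^2+\Theta}$ times a polynomial in the size of the network.
\end{lemma}

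\begin{proof}
Let $\gamma(r,c)$ be the class of $(r,c)$. A \emph{filling} selects for each cell a tuple of its relation, and thus a type. The two ends of an edge may disagree on its label.

We assign to each type an integer vector $a$, with one coordinate for each class and one for each pair of levels $\lambda<\lambda'$. Write $e_\gamma$ and $e_{\lambda,\lambda'}$ for the unit vectors. The vector of a type with class $\gamma$ is the sum of the following terms:
\begin{itemize}
\item $e_\gamma$;
\item $-\sum_ce_{\gamma(r,c)}$ if $\gamma$ is the class of the cell $(r,0)$, which we call the \emph{leader} of row $r$;
\item for each incident horizontal edge, with ends of levels $\lambda<\lambda'$ and with label $s$ in the tuple, the vector $s\,e_{\lambda,\lambda'}$ if $\gamma$ has level $\lambda$, and $-s\,e_{\lambda,\lambda'}$ otherwise.
\end{itemize}
The type determines all these terms. Define a vector $b$ in the same way from columns, the leaders $(0,c)$, and vertical edges. Read the vectors as integers in the base $2K^2(K+|\Sigma|)+1$. Then a sum of at most $K^2$ vectors is zero exactly if the sum of the integers is.

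A filling thus gives two integer arrays $a,b$. If their total sums are zero, it gives an instance $I(a,b)$; we use one value of $V$ for all fillings. The rectangle of a cell depends only on its type. So the instance depends only on how many cells have each type. There are at most $2^{K^2+\Theta}$ such histograms, and we list the instance for each one that comes from a filling with total sums zero.

A solution of the network is a filling with neutral arrays. Its instance is feasible by Lemma~\ref{lem:weave}.

Conversely, suppose that a listed instance is feasible. By Lemma~\ref{lem:weave}, the types of its filling can be rearranged so that the arrays are neutral. Every row then contains a row leader, since otherwise its class coordinates could not cancel. So it contains exactly one, and likewise for columns. Permute whole rows and whole columns so that row $r$ contains the leader of row $r$, and column $c$ contains the leader of column $c$. This preserves neutrality. By the class coordinates, every row and every column now contains the same classes as in the network.

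Let $\lambda(r,c)$ be the level of the type that is now in cell $(r,c)$. Expanding the square shows that
\[
\sum_{r,c}\bigl(\lambda(r,c)-r-c\bigr)^2
\]
depends only on the multisets of levels in the individual rows and columns. It is zero for the original arrangement, so $\lambda(r,c)=r+c$ for all cells. The classes of a row have different levels. Hence cell $(r,c)$ holds a type of class $\gamma(r,c)$, and we have a filling again.

For an edge in row $r$ with ends of levels $\lambda<\lambda'$, only its two ends contribute to coordinate $(\lambda,\lambda')$ in that row. So they agree on its label. The same holds for vertical edges, and the network is solvable.
\end{proof}

To apply the lemma, we need to draw a network with few types.

\begin{lemma}\label{lem:embed}
Fix $\Delta\ge2$, and let $\delta=1/(4\Delta+4)$. Consider a network with $k$ vertices, degrees at most $\Delta$, $|\Sigma|\le k^\delta$, and at most $k^\delta$ different relations. In polynomial time one can construct a grid network with $\bigO(k)$ cells and $\bigO(k)$ types that is solvable if and only if the given network is.
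\end{lemma}

\begin{proof}
Let $d=4\Delta$ and $s=\lceil k^{1/d}\rceil$. Identify the vertices with distinct points of $\{0,\ldots,s-1\}^d$. Partition the edges greedily into $2\Delta-1$ matchings, orient them, and extend each matching to a permutation of all points. Every such permutation is a product of $2d-1$ permutations, each of which changes only one coordinate, the same for all points. This is Bene\v{s}' theorem \cite{Benes}; the factors are found in polynomial time by bipartite edge coloring.

An edge of matching $\mu$ thus follows a walk $x_0,\ldots,x_{2d-1}$ from its tail to its head. Subdivide it by a vertex of \emph{color} $(\mu,\tau)$ at the point $x_\tau$, for $0<\tau<2d-1$. The original vertices get one further color. Number the colors $0,\ldots,\beta-1$, where $\beta=\bigO(1)$. Each point carries at most one vertex of each color.

Divide an array of order $K=\beta s^{d/2}$ into $\beta\times\beta$ blocks, one for each point. The first $d/2$ coordinates of the point, read in base $s$, give the row of the block, and the others give its column. Put a vertex of color $i$ in position $(i,i)$ of its block. Subdivide each edge of the subdivided graph once more, at the cell in the row of its tail and the column of its head.

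These bend cells are distinct and not otherwise occupied. Indeed, the position of a bend within its block is the pair of colors of the tail and the head. It is off the diagonal and determines the matching $\mu$ and the step $\tau$. For fixed $\mu$ and $\tau$, either all bends lie in the blocks of their tails or all lie in the blocks of their heads, and these blocks are distinct.

Give all new vertices the equality relation, and let unused cells be isolated vertices that accept the empty tuple. This preserves solvability, and $K^2=\bigO(k)$. The nonzero coordinate of each displacement vector has the form $\beta js^i+j'$ with $|j|<s$, $0\le i<d/2$ and $|j'|<\beta$. So there are $\bigO(s)$ displacement vectors, and the number of types is
\[
\bigO\bigl(K\cdot k^\delta\cdot s^\Delta\cdot|\Sigma|^\Delta\bigr)=\bigO\bigl(k^{1/2+\delta+1/4+\Delta\delta}\bigr)=\bigO(k).\qedhere
\]
\end{proof}

\subsection{Simulating Turing machines}

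\begin{theorem}\label{thm:packing}
Fix a nondeterministic multitape Turing machine. Given an input $x$ and a number $t\ge\max\{2,|x|\}$, one can compute in time $2^{\bigO(t/\log t)}$ a list of packing instances, each with $\bigO(t/\log t)$ rectangles and length $t^{\bigO(1)}$, such that the machine accepts $x$ within $t$ steps if and only if one of them is feasible.

Consequently, if the packing problem can be solved in time $2^{\bigO(n)}|I|^{\bigO(1)}$, then
\[
\mathrm{NTIME}(t)\subseteq\mathrm{DTIME}\bigl(2^{\bigO(t/\log t)}\bigr)
\]
for every time-constructible function $t$ that is at least linear.
\end{theorem}

\begin{proof}
We may assume that $t$ is large, that the machine has $\tau$ two-way infinite tapes, and that it idles after accepting. Let $B=\lceil\varepsilon\log t\rceil$ for a small constant $\varepsilon>0$. Cut the tapes into blocks of $B$ squares, and the time into $k=\lceil t/B\rceil$ phases of at most $B$ steps. During a phase, each head stays in its \emph{window}, which consists of the block where it starts and the two adjacent blocks. Enumerate the at most $3^{\tau k}$ possibilities for the starting blocks of all heads in all phases.

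For each possibility, build a network with one vertex per phase. An edge between successive phases carries the state and the positions of the heads within their blocks. For each tape block, consider the phases that have it in a window, and join consecutive ones by an edge that carries its contents. Degrees are at most $\Delta=6\tau+2$.

The relation of a phase says that some computation of the right length transforms the incoming data into the outgoing data and leaves the heads in the prescribed blocks. A block without an incoming edge has its initial contents. The first phase starts in the initial configuration, and the last must end in an accepting state. The machine accepts within $t$ steps if and only if one of these networks is solvable.

Each label and each relation is specified by $\bigO(B)$ bits, and the tables can be computed in time $2^{\bigO(B)}$. For small enough $\varepsilon$, both $|\Sigma|$ and the number of different relations are at most $k^{1/(4\Delta+4)}$. Lemmas~\ref{lem:embed} and~\ref{lem:grid} turn each network into $2^{\bigO(k)}$ packing instances with $\bigO(k)$ rectangles. Since $k=\bigO(t/\log t)$, both statements follow.
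\end{proof}

\end{document}
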